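\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{K-polystability of horospherical varieties and toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polarized horospherical variety is K-polystable, with respect to all normal test configurations, if and only if a linear functional on its moment polytope is nonnegative on rational piecewise linear convex functions and vanishes only on the affine ones. The polarization is arbitrary and the variety may be singular. This proves the conjecture of Codogni and Stoppa on equivariant K-polystability for horospherical varieties, and in particular for toric varieties. The same criterion holds for a class of toric bundles over products of cscK manifolds which contains Liu's counterexample to the Yau--Tian--Donaldson conjecture.
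\end{abstract}

\maketitle

\section{Introduction}

In Donaldson's formulation \cite{D02}, the Yau--Tian--Donaldson conjecture predicts that a polarized manifold carries a K\"ahler metric of constant scalar curvature (cscK) exactly when it is K-polystable. This is true for the anticanonical class of a Fano manifold \cite{CDS,T}, and the uniform version is now a theorem \cite{CC,BJ,Tru}. The original version was recently disproved by Liu \cite{Liu}. Thus K-polystability cannot always be verified by producing a metric. Tian and Zhang \cite{TZ} have asked for a computable criterion for it, at least one that handles the explicit examples.

For varieties with a large symmetry group there is a natural candidate. On a toric variety, equivariant test configurations are given by rational piecewise linear convex functions $u$ on the moment polytope, and their Donaldson--Futaki invariants are computed by a linear functional $\cL(u)$ \cite{D02}. This was extended to compactifications of reductive groups by Alexeev and Katzarkov \cite{AK}, and to spherical varieties by Delcroix \cite{Del}. Li, Zhou and Zhu \cite{LZZ} identified $\cL$ with the linear part of the reduced K-energy of a group compactification and derived a criterion for properness from it. But $\cL$ only sees equivariant degenerations.

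Codogni and Stoppa \cite{CS} conjectured that, for a reductive group of automorphisms, equivariant degenerations suffice to test K-polystability. This is known for anticanonically polarized Fano varieties \cite{DS,LWX,Zh}. The analogue for K-semistability of smooth varieties is proved in \cite{TZ}. For a general polarization the difficult case is a test configuration with invariant zero on a variety which is not uniformly stable. Liu \cite{Liu} settles this case for one fivefold with a $\mathbb C^*$-action, and this is the main part of his proof. We know of no earlier general result, even for toric varieties.

In this paper we settle it for two classes of varieties, of any rank. Let $T$ be a torus of dimension $r\ge1$ with character lattice $\fM$, and let $P\subset\fM_{\mathbb R}$ be an $r$-dimensional lattice polytope with interior $P^\circ$. Let $B$ be a projective manifold of dimension $b\geq 0$, and let $(k,m)\mapsto L_{k,m}$ be a homomorphism $\mathbb Z\oplus\fM\to\operatorname{Pic}(B)$. We consider the normal polarized variety $(X,L)$ of dimension $n=r+b$ with section ring
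\begin{equation}\label{ring}
R=\bigoplus_{k\ge0}R_k,\qquad R_k=\bigoplus_{m\in kP\cap\fM}R_{k,m},\qquad R_{k,m}=H^0(B,L_{k,m}),
\end{equation}
in either of the following situations.
\begin{itemize}
\item[(A)] $B$ is a flag manifold, and $L_{k,m}$ is nef for $m\in kP$ and ample for $m\in kP^\circ$.
\item[(B)] $B=\prod_iB_i$, each $B_i$ has a cscK metric $\omega_i$, and $c_1(L_{k,m})=\sum_i\ell_i(k,m)[\omega_i]$ for linear forms $\ell_i$ which are positive on $\{1\}\times P$.
\end{itemize}
Case (A) consists of the polarized horospherical varieties (Section 2.1). In case (B), $X$ is a toric bundle over $B$, a semisimple principal fibration in the sense of \cite{AJL}.

Define polynomials $\pi$ and $q$ on $P$ by the Riemann--Roch formula
\begin{equation}\label{RR}
\chi(B,L_{k,m})=k^b\pi(m/k)+k^{b-1}q(m/k)+O(k^{b-2}).
\end{equation}
In case (A) they are given by the Weyl dimension formula. Put $V=\int_P\pi\,dy$ and
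\[
\cL(u)=\int_{\partial P}u\pi\,d\sigma+\int_Pu\,(2q-\bar S\pi)\,dy,
\]
where $dy,d\sigma$ are the lattice measures and the constant $\bar S$ is determined by $\cL(1)=0$. Our criterion is
\begin{equation}\label{K}
\begin{gathered}
\cL(u)\ge0\ \text{ for every rational piecewise linear convex function $u$ on $P$,}\\
\text{with equality only if $u$ is affine.}
\end{gathered}
\end{equation}

\begin{theo}\label{main1}
Let $(X,L)$ be a polarized horospherical variety under a connected reductive group $G$. The following are equivalent:
\begin{enumerate}
\item $(X,L)$ is K-polystable with respect to all normal ample test configurations;
\item $(X,L)$ is K-polystable with respect to the $G$-equivariant ones;
\item condition \eqref{K} holds.
\end{enumerate}
\end{theo}

\begin{theo}\label{main2}
Let $(X,L)$ be a toric bundle as in {\rm(B)}. Then $(X,L)$ is K-polystable if and only if it is $T$-equivariantly K-polystable, if and only if \eqref{K} holds.
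\end{theo}

In both theorems the proof also shows that K-semistability is equivalent to the first line of \eqref{K}. When $B$ is a point, we obtain that Donaldson's stability condition for toric varieties is the same as K-polystability. In rank one the criterion concerns a single polynomial.

\begin{cor}\label{rank1}
Suppose $P=[0,a]$. Let $\Theta$ be the polynomial with $\Theta''=2q-\bar S\pi$, $\Theta(0)=0$ and $\Theta'(0)=\pi(0)$. Then $(X,L)$ is K-polystable if and only if $\Theta(a)=0$ and $\Theta>0$ on $(0,a)\cap\mathbb Q$.
\end{cor}

For Liu's fivefold, $a=1$ and $\Theta$ is a positive multiple of $y(1-y)(y^2-3y+1)^2$; see \cite[Lemma 3.1]{TZ}. Hence Corollary \ref{rank1} gives its K-polystability at once. It does so for arbitrary curves of the given genera, without the hypothesis on their Jacobians made in \cite{Liu}.

Our results do not cover compactifications of nonabelian reductive groups. Their section rings are filtered, but not graded, by highest weights, and the proof uses the grading. For them the conjecture of Codogni and Stoppa remains open.

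We start, as in \cite{CS}, by degenerating a test configuration to a torus invariant filtration $\cF_0$. This filtration need not be finitely generated. It defines a concave function $f$ on $P$, and the Donaldson--Futaki invariant splits into $\cL(-f)$ and a nonnegative defect. The difficulty is that $\cL$ may vanish on irrational convex functions even when \eqref{K} holds. We show that when the defect vanishes, $\cF_0$ is asymptotically given on each $R_{k,m}$ by a vector field on $B$. For this we use a finite-dimensional form of the twisting argument of Bando--Mabuchi and Berman--Berndtsson \cite{BB}. Since $\cF_0$ takes integer values, $f$ is then forced to be rational and piecewise linear, up to an affine function. The last step returns from $\cF_0$ to the given test configuration. It holds for every normal variety; the notation is explained in Section 2.2.

\begin{theo}\label{main3}
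Let a torus act on a normal polarized variety $(X,L)$ of dimension $n$, with weight decomposition $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$. Let $(\cX,\cH)$ be a normal ample test configuration with total weight $w(k)$ and limit filtration $\cF_0$. Suppose that there is a linear form $\phi:\Lambda\to\mathbb Z$ such that $\cF_0(s)\le\phi(\lambda)$ for all $0\ne s\in R_\lambda$, and
\begin{equation}\label{gap}
\sum_{\deg\lambda=k}\phi(\lambda)\dim R_\lambda-w(k)=o(k^n).
\end{equation}
Then $(\cX,\cH)$ is a product.
\end{theo}

Section 2 contains the preliminaries. The formula for the Donaldson--Futaki invariant is proved in Section 3. Sections 4 and 5 treat the case of equality, first on $B$ and then on $P$. The theorems are proved in Section 6. A lemma on lattice sums is left to the Appendix.

\section{Preliminaries}

We may always replace $L$ by a power. This dilates $P$ and changes neither \eqref{K} nor K-polystability. A pair $(k,m)$ with $k\geq1$ and $m\in kP\cap\fM$ is called \emph{ample} if $L_{k,m}$ is ample. After passing to a power, $L_{k,m}$ is very ample for all ample pairs, and $N_{k,m}:=\dim R_{k,m}$ is given by \eqref{RR}. Pairs which are not ample occur only in case (A). They lie over $\partial P$ and have $N_{k,m}=O(k^{b-1})$, so in degree $k$ they contribute a total dimension $O(k^{n-2})$.

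\subsection{Horospherical varieties}
A normal $G$-variety is horospherical if it has an open orbit $G/H$ such that $H$ contains a maximal unipotent subgroup. Then $B=G/N_G(H)$ is a flag manifold, and $G/H\to B$ is a principal bundle under the torus $T=N_G(H)/H$, whose action extends to $X$. The $T$-eigenspaces in $H^0(G/H,L^k)$ are the irreducible modules $H^0(B,L_{k,m})$. Those which extend to $X$ are indexed by the lattice points of $kP$, where $P$ is a translate of the moment polytope \cite{Br,Pa}. This gives \eqref{ring} and (A).

\subsection{Test configurations and filtrations}
We follow \cite{BHJ1}. A normal ample test configuration $(\cX,\cH)\to\mathbb A^1$ defines a decreasing $\mathbb Z$-filtration $\cF$ of $R$ by
\[
\mathcal R:=\bigoplus_kH^0(\cX,\cH^k)=\bigoplus_{k,a}t^{-a}\cF^aR_k.
\]
We may assume that $R$ and the $\mathbb C[t]$-algebra $\mathcal R$ are generated in degree one. Write $\cF(s)=\max\{a:s\in\cF^aR_k\}$. Then $\cF(ss')\ge\cF(s)+\cF(s')$ and $|\cF(s)|\le Ck$. The total weight $w(k)=\sum_aa\dim\cF^aR_k/\cF^{a+1}R_k$ is a polynomial for large $k$, and
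\[
\frac{w(k)}{k\dim R_k}=\mathrm{const}-\frac{\DF(\cX,\cH)}{2k}+O(k^{-2}).
\]
K-polystability means that $\DF\ge0$, with equality only for products.

Suppose that a torus acts on $(X,L)$. Write $R=\bigoplus R_\lambda$, where $\lambda$ records both the degree and the weight. Let $\Lambda$ be the lattice generated by the $\lambda$ which occur, with a lexicographic order. For $0\ne s\in R_k$, let $o(s)$ be the least weight in $s$ and let $\ini(s)\in R_{o(s)}$ be the corresponding component. The \emph{limit filtration} is
\[
\cF_0^aR_k=\operatorname{span}\{\ini(s):0\neq s\in\cF^aR_k\}.
\]
It is invariant under the torus. It is multiplicative because $R$ is a domain, and $\dim\cF_0^aR_k=\dim\cF^aR_k$. In particular it has total weight $w(k)$. See \cite{CS,Sz}.

\subsection{Metrics on the base}
Let $T_B$ be a maximal torus of the linear part of $\operatorname{Aut}^0(B)$. Denote its compact form by $T_B^c$ and the noncompact part of its Lie algebra by $\mathfrak a$. There are Hermitian metrics $h$ on the $L_{k,m}$, multiplicative in $(k,m)$, with curvature $k\omega_{m/k}$, where $\omega_y$ is affine in $y$ and has the following properties:
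\begin{itemize}
\item $\omega_y$ is a $T_B^c$-invariant cscK metric whenever its class is K\"ahler;
\item the probability measure $\nu=\omega_y^b/\int_B\omega_y^b$ does not depend on such $y$.
\end{itemize}
In case (A), take metrics invariant under a maximal compact subgroup of $\operatorname{Aut}^0(B)$. In case (B), take $\omega_y=\sum\ell_i(1,y)\omega_i$, and choose $T_B^c$ by the Matsushima--Lichnerowicz theorem.

We linearize $T_B$ on the $L_{k,m}$, multiplicatively in $(k,m)$. Then $T\times T_B$ acts on $R$, with weights $\lambda=(k,m,\sigma)$ spanning $\mathbb R\oplus\fM_{\mathbb R}\oplus\mathfrak a^*$. \emph{In Sections 3--5, $\cF_0$ is the limit filtration for this torus.}

For $\xi\in\mathfrak a$, let $\gamma_\xi=\exp(\xi/2)$. Pulling back $h$ gives smooth functions $\psi_{y,\xi}$, affine in $y$, with $\omega_y+dd^c\psi_{y,\xi}=\gamma_\xi^*\omega_y$. We fix signs so that
\begin{equation}\label{pull}
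|s|^2(\gamma_\xi z)=e^{\langle\xi,\sigma\rangle}|s|^2(z)\,e^{-k\psi_{m/k,\xi}(z)},\qquad s\in R_{(k,m,\sigma)}.
\end{equation}

For a bounded $\omega_y$-psh function $\psi$, write $\omega_\psi=\omega_y+dd^c\psi$ and $\MA_y(\psi)=\omega_\psi^b/\int\omega_y^b$. For a K\"ahler form $\chi$, put
\[
E_y(\psi)=\frac{\sum_{i=0}^b\int\psi\,\omega_\psi^i\wedge\omega_y^{b-i}}{(b+1)\int\omega_y^b},\qquad
E^\chi_y(\psi)=\frac{\sum_{i=0}^{b-1}\int\psi\,\chi\wedge\omega_\psi^i\wedge\omega_y^{b-1-i}}{\int\omega_y^b}.
\]
Both functionals are convex along subgeodesics. Let $J_y^\chi=E_y^\chi-c_yE_y$, where $c_y>0$ is the average of $\tr_{\omega_y}\chi$. Its differential is $(\tr_{\omega_\psi}\chi-c_y)\MA_y(\psi)$. Note also that
\begin{equation}\label{Eaff}
E_y(\psi_{y,\xi})=\int_B\frac d{d\tau}\Big|_{\tau=0}\psi_{y,\tau\xi}\,d\nu\quad\text{is linear in $\xi$ and affine in $y$.}
\end{equation}

\subsection{Bergman metrics}
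Fix an ample pair $(k,m)$, and put $y=m/k$ and $N=N_{k,m}$. A K\"ahler potential $\psi$ gives an inner product $\Hilb(\psi)=\int h(\cdot,\cdot)e^{-k\psi}\MA_y(\psi)$ on $R_{k,m}$. Let $H_0=\Hilb(0)$. For an inner product $H$ with orthonormal basis $(s_i)$, set
\[
\FS(H)=\frac1k\log\Big(\frac1N\sum|s_i|^2\Big),\qquad Z(H)=kE_y(\FS(H))+\frac1N\log\frac{\det H}{\det H_0}.
\]
A \emph{geodesic} from $H$ is a path with orthonormal bases $(e^{\tau b_i/2}s_i)$, $b_i\in\mathbb R$. Its image under $\FS$ is a subgeodesic.

If $(s_i)$ is orthonormal for $\Hilb(\psi)$, the Bergman function has the expansion
\begin{equation}\label{TYZ}
\frac1N\sum|s_i|^2e^{-k\psi}=1+\frac{S(\omega_\psi)-\bar S_y}{2k}+O(k^{-2})\quad\text{in }C^2(B),
\end{equation}
where $S$ is the scalar curvature and $\bar S_y$ its average \cite{Ze,Lu,BBS}. The error is uniform when $\omega_\psi$ stays in a $C^\infty$-compact set of K\"ahler forms. It does not matter that $L_{k,m}$ is not a $k$-th power. Indeed, the construction in \cite{BBS} uses only the local weights of the metric and H\"ormander's estimate; compare \cite{CLMM}.

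For $\psi=0$ the left side of \eqref{TYZ} is $1+O(k^{-2})$, uniformly over all ample pairs. In case (A) it equals $1$ by homogeneity.

\begin{lem}\label{grad}
Let $\epsilon\ge0$ and $k>\epsilon c_y$. Then $Z+\epsilon J_y^\chi\circ\FS$ is convex along geodesics. Its derivative at $\Hilb(\psi)$ in the direction $(b_i)$ is
\[
\frac1{kN}\sum_ib_i\int|s_i|^2e^{-k\psi}\Big(\epsilon(\tr_{\omega_\psi}\chi-c_y)-\frac{S(\omega_\psi)-\bar S_y}2+O(k^{-1})\Big)\MA_y(\psi).
\]
Moreover, for each $C_1$ there is $C$ such that, for all ample pairs,
\begin{equation}\label{Zlow}
Z(H)\ge-C/k\quad\text{if}\quad e^{-C_1k}H_0\le H\le e^{C_1k}H_0.
\end{equation}
\end{lem}

\begin{proof}
The functional is the sum of $(k-\epsilon c_y)E_y\circ\FS$, $\epsilon E_y^\chi\circ\FS$ and a term which is affine along geodesics. This proves convexity. The derivative of $\FS$ is $k^{-1}\sum b_i|s_i|^2/\sum|s_i|^2$, and that of $\log\det$ is $-\sum b_i$. By \eqref{TYZ}, $\FS(\Hilb(\psi))=\psi+O(k^{-2})$ in $C^2$. Inserting this and \eqref{TYZ} gives the formula.

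For $\epsilon=0$ and $\psi=0$, the derivative is $O(k^{-2}\max|b_i|)$, and $Z(H_0)=O(k^{-2})$. Both vanish in case (A). Now \eqref{Zlow} follows from convexity, as in \cite{D05}.
\end{proof}

\section{Reduction of the Donaldson--Futaki invariant}

Fix a normal ample test configuration. Let $\mu(k,m)$ be the average of the jumping numbers of $\cF_0$ on $R_{k,m}$. In this section we prove

\begin{prop}\label{reduction}
There is a continuous concave function $f$ on $P$ such that
\[
d(k,m):=kf(m/k)-\mu(k,m)\ge-C/k
\]
for all ample pairs, and
\begin{equation}\label{DF}
\DF(\cX,\cH)=\frac{\cL(-f)+2D}V,\qquad D=\lim_{k\to\infty}k^{-n}\sum_mN_{k,m}\,d(k,m)\ge0.
\end{equation}
The sum is over the ample pairs of degree $k$.
\end{prop}

\subsection{The Bergman rays of $\cF_0$}
For an ample pair, choose an $H_0$-orthonormal basis $(s_i)$ of $R_{k,m}$ adapted to $\cF_0$, and put $a_i=\cF_0(s_i)$. Let $H_\tau$, $\tau\ge0$, be the geodesic in the direction $(a_i)$. Set
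\[
v^\tau_{k,m}=\FS(H_\tau),\qquad U^\tau_{k,m}(z)=\sup_{0\ne s\in R_{k,m}}\Big(\tau\cF_0(s)+\log\frac{|s|^2(z)}{\sup_B|s|^2}\Big).
\]
These functions are $T_B^c$-invariant. We omit $\tau$ when $\tau=1$. We have
\begin{equation}\label{U}
U^\tau_{k+k',m+m'}\ge U^\tau_{k,m}+U^\tau_{k',m'},\qquad|U^\tau_{k,m}-kv^\tau_{k,m}|\le C\log(k+1),
\end{equation}
with $C$ independent of $\tau$. The first inequality holds because $\cF_0$ is multiplicative. For the second, use $|s|^2\le\sup_B|s|^2\sum_{a_i\ge\cF_0(s)}|s_i|^2$ in one direction and $\sup_B|s_i|^2\le CN$ in the other.

For rational $y\in P$ with $\omega_y>0$, the limit $f_0(y)=\lim\mu(k,ky)/k$ over divisible $k$ exists \cite{BC}. The slope at infinity of $kE_y(v^\tau_{k,m})$ is the non-Archimedean energy of the test configuration of $(B,L_{k,m})$ defined by $(a_i)$ \cite{BHJ2}. In other words, it is the limit as $j\to\infty$ of $j^{-1}$ times the average jumping number, on $R_{jk,jm}$, of the filtration generated by $\cF_0R_{k,m}$. That filtration is contained in $\cF_0$. Hence
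\begin{equation}\label{slope}
\lim_{\tau\to\infty}\tau^{-1}E_y(v^\tau_{k,m})\le f_0(y),\qquad y=m/k.
\end{equation}

\begin{lem}
The function $f_0$ is bounded and concave on its set of definition.
\end{lem}

\begin{proof}
Let $(k_3,m_3)=(k_1,m_1)+(k_2,m_2)$ be a sum of ample pairs, and put $y_i=m_i/k_i$. Then
\[
\theta_\tau=(k_1v^\tau_{k_1,m_1}+k_2v^\tau_{k_2,m_2})/k_3
\]
is a subgeodesic for $\omega_{y_3}$. By \eqref{U} and \eqref{slope}, the convex function $k_3E_{y_3}(\theta_\tau)$ has slope at most $k_3f_0(y_3)$ at infinity. Since $\nu$ is the same for the three classes, \eqref{TYZ} shows that its derivative at $0$ is
\[
\mu(k_1,m_1)+\mu(k_2,m_2)+O(k_1^{-1}+k_2^{-1}).
\]
Multiply the pairs by $j$, divide by $j$ and let $j\to\infty$. We get $k_1f_0(y_1)+k_2f_0(y_2)\le k_3f_0(y_3)$. Boundedness follows from $|\cF_0|\le Ck$.
\end{proof}

Thus $f_0|_{P^\circ}$ extends to a bounded concave function on $P^\circ$. Its closure $f$ is continuous on the polytope $P$ \cite{GKR}, and $f_0\le f$ on $\partial P$. This defines $f$.

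By \eqref{slope}, the convex function $Z(H_\tau)=kE_y(v^\tau_{k,m})-\tau\mu(k,m)$ has slope at most $d(k,m)$. Together with \eqref{Zlow}, this gives
\begin{equation}\label{Zd}
-C/k\le Z(H_1)=kE_y(v_{k,m})-\mu(k,m)\le d(k,m)+C/k^2.
\end{equation}

\subsection{Proof of Proposition \ref{reduction}}
The following decomposition will be used twice. Fix $y\in P^\circ$ and a small $\kappa>0$. Choose a rational $y'$ with $|y'-y|\le\kappa^2$, and $j$ with $jy'\in\fM$. If $k$ is large and $|m/k-y|\le\kappa^2$, then
\begin{equation}\label{split}
(k,m)=(k',k'y')+(k'',m''),\qquad j\mid k',\quad k''=\kappa k+O(j),\quad m''/k''\in P^\circ.
\end{equation}

Multiplication by a nonzero element of $R_{k'',m''}$ embeds $R_{k',k'y'}$ in $R_{k,m}$ with relative codimension $O(\kappa)$. It lowers $\cF_0$ by at most $C\kappa k$. Thus $\mu(k,m)\ge\mu(k',k'y')-C\kappa k$. With \eqref{Zd}, it follows that $d(k,m)/k\to0$ locally uniformly over $P^\circ$. Since $d=O(k)$, the sum $D(k)=\sum_mN_{k,m}d(k,m)$ is $o(k^{n+1})$.

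Pairs which are not ample contribute $O(k^{n-1})$ to $w(k)$. So \eqref{RR} and Lemma \ref{EM} give
\begin{align*}
w(k)&=k^{n+1}\int_Pf\pi\,dy+k^n\Big(\frac12\int_{\partial P}f\pi\,d\sigma+\int_Pfq\,dy\Big)-D(k)+o(k^n),\\
\dim R_k&=V\big(k^n+\tfrac12\bar Sk^{n-1}\big)+O(k^{n-2}).
\end{align*}
As $w(k)$ is eventually a polynomial, $k^{-n}D(k)$ converges, and \eqref{DF} follows. The bound $d\ge-C/k$ is contained in \eqref{Zd}, and it implies $D\ge0$. \qed

\section{Rigidity on the base}

For rational $y\in P^\circ$, consider $\sup_kU_{k,ky}(z)/k$. By \eqref{U} it is bounded, and concave in $y$ for each $z$. Hence it is locally Lipschitz in $y$, uniformly in $z$. Let $\Phi_y$ be its upper semicontinuous regularization in $z$, extended to all $y\in P^\circ$ by continuity. Then $\Phi_y$ is a bounded $\omega_y$-psh function, and $y\mapsto\Phi_y$ is continuous in the uniform norm.

For rational $y$, the functions $U_{k,ky}/k$ increase to $\Phi_y$ almost everywhere along $k=i!$. Thus \eqref{U} and \eqref{Zd} give
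\begin{equation}\label{EPhi}
E_y(\Phi_y)=f(y).
\end{equation}

\begin{prop}\label{rigid}
Suppose $D=0$. Then there are continuous maps $\xi:P^\circ\to\mathfrak a$ and $c:P^\circ\to\mathbb R$ such that $\Phi_y=\psi_{y,\xi(y)}+c(y)$.
\end{prop}

This is trivial when $B$ is a point, so let $b\ge1$. We first approximate $\Phi_y$ from below.

\begin{lem}\label{approx}
Let $y\in P^\circ$ and $\delta>0$. There is a smooth $T_B^c$-invariant function $\eta$, bounded independently of $\delta$, such that
\[
\omega_y+dd^c\eta>0,\qquad\|\eta-\Phi_y\|_{L^1}\le\delta,\qquad E_y(\eta)\ge f(y)-\delta,
\]
and $v_{k,m}\ge\eta$ whenever $k$ is large and $m/k$ is close to $y$.
\end{lem}

\begin{proof}
Take $\kappa$ and $y'$ as in \eqref{split}. Choose $j$ so large and divisible that $\eta_0=v_{j,jy'}$ satisfies
\[
\|\eta_0-\Phi_{y'}\|_{L^1}\le\kappa,\qquad E_{y'}(\eta_0)\ge f(y')-\kappa,\qquad\eta_0\le U_{j,jy'}/j+\kappa.
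\]
By \eqref{U}, \eqref{split} and $U_{k'',m''}\ge-Ck''$, we have $v_{k,m}\ge\eta_0-C\kappa$ for large $k$. Put $\eta=(1-\kappa)\eta_0-C'\kappa$ with $C'$ large. Since $|y-y'|\le\kappa^2$, the form $\omega_y-(1-\kappa)\omega_{y'}$ is positive and of size $O(\kappa)$. Hence $\omega_y+dd^c\eta>0$ and $E_y(\eta)=E_{y'}(\eta_0)+O(\kappa)$. Now take $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Since $D=0$ and $d\ge-C/k$, we have
\begin{equation}\label{dsmall}
\sum_mN_{k,m}|d(k,m)|=o(k^n).
\end{equation}
So for any fixed $y\in P^\circ$ there is a sequence of pairs with $y_k=m/k\to y$ and $d(k,m)\to0$. All limits below are taken along it. Take $\eta$ from Lemma \ref{approx}, and put $\chi=\omega_y+dd^c\eta$. Then $c_y=b$.

\textbf{Step 1.} The function $\xi\mapsto J_y^{\omega_y}(\psi_{y,\xi})$ is strictly convex with minimum at $0$, so it is proper. Also
\[
J_y^\chi(\psi)-J_y^{\omega_y}(\psi)=\int\eta\,(\MA_y(\psi)-\nu).
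\]
Hence $J_y^\chi(\psi_{y,\xi})$ attains its minimum at a point $\xi$ lying in a compact set independent of $\delta$. Write $\psi=\psi_{y,\xi}$.

The metric $\omega_\psi$ is cscK. By minimality, the $T_B^c$-invariant function $\tr_{\omega_\psi}\chi-b$ is $L^2$-orthogonal to the constants and to the Hamiltonians of $T_B^c$. Since the torus is maximal, these span the invariant part of the kernel of the Lichnerowicz operator. Up to sign, this self-adjoint elliptic operator is the linearization of the scalar curvature. So there is a smooth function $g$ such that $\psi_\epsilon=\psi+\epsilon g$ satisfies
\begin{equation}\label{twist}
S(\omega_{\psi_\epsilon})-\bar S_y=2\epsilon(\tr_{\omega_{\psi_\epsilon}}\chi-b)+O(\epsilon^2).
\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{lowJ}
\liminf J^\chi_{y_k}(v_{k,m})\ge J^\chi_y(\psi).
\end{equation}
Fix a small $\epsilon>0$, and let $H'=\Hilb(\psi_\epsilon)$ on $R_{k,m}$. The geodesic from $H'$ which reaches $H_1$ at time one has $|b_i|\le Ck$. Here and in this step, $C$ may depend on $\chi$ but not on $\epsilon$. By Lemma \ref{grad} and \eqref{twist},
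\[
Z(H_1)+\epsilon J^\chi_{y_k}(v_{k,m})\ge Z(H')+\epsilon J^\chi_{y_k}(\FS(H'))-C\epsilon^2-o(1).
\]
We have $Z(H_1)\le o(1)$ by \eqref{Zd}, and $Z(H')\ge-o(1)$ by \eqref{Zlow}. Moreover $\FS(H')\to\psi_\epsilon$ in $C^2$. Thus the left side of \eqref{lowJ} is at least $J^\chi_y(\psi_\epsilon)-C\epsilon$. Let $\epsilon\to0$.

\textbf{Step 3.} For large $k$ we have $v_{k,m}\ge\eta$ and $\chi\le2(\omega_{y_k}+dd^c\eta)$. The cocycle formulas for $E$ and $E^\chi$ therefore give
\begin{align*}
J^\chi_{y_k}(v_{k,m})-J^\chi_{y_k}(\eta)&\le E^\chi_{y_k}(v_{k,m})-E^\chi_{y_k}(\eta)\\
&\le2(b+1)\big(E_{y_k}(v_{k,m})-E_{y_k}(\eta)\big).
\end{align*}
By \eqref{Zd}, $E_{y_k}(v_{k,m})\le f(y)+o(1)$. Combining this with \eqref{lowJ}, we obtain
\[
J^\chi_y(\psi)-J^\chi_y(\eta)\le2(b+1)\delta.
\]
The left side is Aubin's functional $I-J$ of $\psi-\eta$, with base point $\chi$. It is at least
\[
\frac b{(b+1)\int\omega_y^b}\int d(\psi-\eta)\wedge d^c(\psi-\eta)\wedge\omega_\psi^{b-1}.
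\]
Now $\omega_\psi=\gamma_\xi^*\omega_y$ with $\xi$ bounded. By the Poincar\'e inequality, $\psi-\eta$ is within $C\sqrt\delta$ of a constant in $L^1$, with $C$ independent of $\delta$. Letting $\delta\to0$ along a subsequence, we find that $\Phi_y=\psi_{y,\xi}+c$ for some $\xi$ and $c$.

Finally, $(\xi,c)\mapsto\psi_{y,\xi}+c$ is injective, and proper locally uniformly in $y$. Since $\Phi_y$ is continuous in $y$, so are $\xi$ and $c$.
\end{proof}

\section{Integrality}

The goal of this section is

\begin{prop}\label{integral}
Assume \eqref{K}, and suppose that $\DF(\cX,\cH)=0$. Then $\cF_0$ satisfies the hypotheses of Theorem \ref{main3}.
\end{prop}

By uniform approximation, \eqref{K} implies $\cL(u)\ge0$ for all continuous convex $u$. In particular $\cL$ vanishes on affine functions. So \eqref{DF} gives $\cL(-f)=0$ and $D=0$, and Proposition \ref{rigid} applies.

Let $\mathcal C\subset\Lambda_{\mathbb R}$ be the rational polyhedral cone spanned by the weights of $R$, and put $\varrho=\operatorname{rank}\Lambda-1$. On the interior $\mathcal C^\circ$, define a continuous function, homogeneous of degree one, by
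\[
\phi(k,m,\sigma)=k\,c(m/k)+\langle\xi(m/k),\sigma\rangle.
\]

\subsection{Comparison of $\cF_0$ with $\phi$}
Let $0\ne s\in R_{(k,m,\sigma)}$ with $y=m/k\in P^\circ$. Combining $U_{k,m}\le k\Phi_y$ with \eqref{pull}, we get
\[
\cF_0(s)+\log\frac{|s|^2(\gamma_{\xi(y)}z)}{\sup_B|s|^2}\le k\,c(y)+\langle\xi(y),\sigma\rangle,\qquad z\in B.
\]
Taking the supremum over $z$ gives
\begin{equation}\label{upper}
\cF_0(s)\le\phi(k,m,\sigma),
\end{equation}
where $\phi$ is given by the same formula.

Next, apply \eqref{Zlow} to the geodesics from $H_0$ in the directions $\pm(\langle\xi,\sigma_i\rangle)$, where the $\sigma_i$ are the $T_B$-weights of $R_{k,m}$. By \eqref{pull} and \eqref{Eaff},
\begin{equation}\label{mean}
\frac1{N_{k,m}}\sum_i\langle\xi,\sigma_i\rangle=kE_y(\psi_{y,\xi})+O(k^{-1}),
\end{equation}
uniformly for ample pairs and bounded $\xi$. By \eqref{EPhi} and continuity,
\begin{equation}\label{fc}
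f(y)=c(y)+E_y(\psi_{y,\xi(y)}),\qquad y\in P^\circ.
\end{equation}
Thus, over compact subsets of $P^\circ$, the average of the nonnegative quantity $\phi-\cF_0$ over an adapted eigenbasis of $R_{k,m}$ is $d(k,m)+O(k^{-1})$.

\begin{lem}\label{near}
For a weight $\lambda\in\mathcal C^\circ$, put $e(\lambda)=\phi(\lambda)-\max_{0\ne s\in R_\lambda}\cF_0(s)\ge0$. Let $\Omega$ be a compact subset of $\mathcal C^\circ\cap\{k=1\}$. For large $k$, every point of $k\Omega\cap\Lambda$ is a weight, and
\[
\sum_{\lambda\in k\Omega\cap\Lambda}e(\lambda)=o(k^\varrho).
\]
\end{lem}

\begin{proof}
The weights form a finitely generated semigroup. So they include all points of $\Lambda$ in some translate of $\mathcal C$ \cite{KK}. Fix a small $\kappa>0$. There are $O(k^\varrho)$ weights of degree $\lfloor\kappa k\rfloor$. Hence one of them, say $\lambda_0$, has multiplicity at least $C^{-1}k^{n-\varrho}$.

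If $\lambda\in k\Omega\cap\Lambda$ and $k$ is large, then $\lambda-\lambda_0$ is a weight. Multiplying by a section of this weight gives $\dim R_\lambda\ge C^{-1}k^{n-\varrho}$. On the other hand, $\sum_{\lambda\in k\Omega} e(\lambda)\dim R_\lambda=o(k^n)$ by \eqref{dsmall} and the sentence following \eqref{fc}.
\end{proof}

\begin{lem}\label{PL}
The function $\phi$ is the minimum of finitely many linear forms which are integral on $\Lambda$.
\end{lem}

\begin{proof}
Let $p,p'\in\mathcal C^\circ$. By Lemma \ref{near}, there are weights $\lambda_j,\lambda_j'$ with $\lambda_j/j\to p$, $\lambda_j'/j\to p'$ and $e(\lambda_j),e(\lambda_j')\le1$. Multiply sections which realize the maxima. By \eqref{upper},
\[
\phi(\lambda_j+\lambda_j')\ge\phi(\lambda_j)+\phi(\lambda_j')-2.
\]
Divide by $j$ and let $j\to\infty$. This shows that $\phi$ is concave.

Let $p$ be a point of degree one at which $\phi$ is differentiable, and let $\beta\in\Lambda$. A ball about $p$ in $\{k=1\}$, dilated by $k$, contains at least $C^{-1}k^\varrho$ lattice points. So Lemma \ref{near} gives weights $\lambda_k$ with $\lambda_k/k\to p$ such that both $e(\lambda_k)$ and $e(\lambda_k+\beta)$ tend to zero. Since $\cF_0$ is integer valued, the distance from $\phi(\lambda_k+\beta)-\phi(\lambda_k)$ to $\mathbb Z$ tends to zero. By concavity and homogeneity, this difference converges to $d\phi_p(\beta)$. Therefore $d\phi_p\in\Lambda^*$.

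The function $\phi$ is the infimum of the forms $d\phi_p$. It remains to see that there are finitely many of them. By \eqref{upper}, $\phi\ge-C_0k$ for some integer $C_0$. So the forms $d\phi_p+C_0k$ lie in the finitely generated monoid $\mathcal C^\vee\cap\Lambda^*$. If $d\phi_{p'}\le d\phi_p$ on $\mathcal C$, then their difference vanishes at the interior point $p$, and the two forms are equal. Thus distinct forms are incomparable in this monoid. By Dickson's lemma, their number is finite.
\end{proof}

\subsection{Proof of Proposition \ref{integral}}
For each $y\in P^\circ$, the function $\phi(1,y,\cdot)$ is affine on a nonempty open subset of $\mathfrak a^*$. Hence it agrees with one of the forms in Lemma \ref{PL}. So the continuous map $\xi$ takes finitely many values, and it is constant. Moreover, the continuous function $c$ agrees at each point with one of finitely many rational affine functions.

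By \eqref{fc} and \eqref{Eaff}, $f-c$ is affine. Thus $-c$ is a rational piecewise linear convex function, with $\cL(-c)=\cL(-f)=0$. By \eqref{K}, $c$ is affine. Consequently $\phi$ is a single integral linear form.

The inequality \eqref{upper} extends to all weights. Indeed, apply it to $s^js_0$, where $s_0$ has an interior weight, divide by $j$ and let $j\to\infty$. Finally, \eqref{fc} now holds wherever $\omega_y>0$, by continuity. By \eqref{mean}, the left side of \eqref{gap} is
\[
\sum_mN_{k,m}\big(d(k,m)+O(k^{-1})\big)+O(k^{n-1}),
\]
which is $o(k^n)$ by \eqref{dsmall}. \qed

\section{A criterion for product configurations}

In Sections 6.1 and 6.2, $(X,L)$ is any normal polarized variety, and we assume the hypotheses of Theorem \ref{main3}. Let
\[
A=\mathcal R/t\mathcal R=\bigoplus_{k,a}A_{k,a},\qquad A_{k,a}=\cF^aR_k/\cF^{a+1}R_k,
\]
so that $\cX_0=\operatorname{Proj}A$. We shall show that $\cX_0$ degenerates back to $X$.

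\subsection{A valuation on the central fibre}
In this subsection, elements of $A$ are taken nonzero and bihomogeneous. For $\alpha\in A_{k,a}$, let $o(\alpha)$ be the largest value of $o(s)$ over the lifts $s\in\cF^aR_k$ of $\alpha$. This is a multiplicative filtration of $A$. Its graded piece of index $\lambda$ in $A_{k,a}$ is $\cF_0^aR_\lambda/\cF_0^{a+1}R_\lambda$, and this identification respects products. By hypothesis, $a\le\phi(o(\alpha))$.

Call $\alpha$ \emph{good} if $a=\phi(o(\alpha))$. In this case $\cF_0^{a+1}R_{o(\alpha)}=0$. So $\alpha$ has a well-defined nonzero initial form $\ini(\alpha)$ in the subring
\[
R'=\bigoplus_\lambda\cF_0^{\phi(\lambda)}R_\lambda\subset R.
\]
As $R$ is a domain, a product of good elements is nonzero and good, and $\ini$ is multiplicative on good elements. By \eqref{gap},
\begin{equation}\label{bad}
\dim R_k-\dim R_k'=o(k^n).
\end{equation}
In a family of elements of $A_k$ whose images in the graded space of $o$ are linearly independent, the number of elements which are not good is at most the left side of \eqref{bad}.

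\begin{lem}\label{good}
The ring $A$ is a domain. For every $\alpha$ there is a good $\beta$ such that $\alpha\beta$ is good.
\end{lem}

\begin{proof}
Since $\mathcal R$ is normal, the principal ideal $t\mathcal R$ is unmixed. Hence $\dim(\alpha A)_k\ge C^{-1}k^n$ for large $k$. By \eqref{bad}, $\alpha A$ contains a good element. Applying this to two elements shows that their product is nonzero. So $A$ is a domain.

Now consider on each $A_{k,a}$ the two filtrations $\beta\mapsto o(\beta)$ and $\beta\mapsto o(\alpha\beta)$. Choose a basis adapted to both. In the resulting basis of $A_k$, only $o(k^n)$ elements $\beta$ fail to be good, and only $o(k^n)$ have $\alpha\beta$ not good. For large $k$, some $\beta$ remains.
\end{proof}

With $\beta$ as in Lemma \ref{good}, define
\[
\hat o(\alpha)=o(\alpha\beta)-o(\beta),\qquad\iota(\alpha)=\ini(\alpha\beta)/\ini(\beta).
\]
Here $\iota(\alpha)$ is a rational section of $L^k$ of weight $\hat o(\alpha)$, and $a=\phi(\hat o(\alpha))$. A product of the $\beta$'s serves for any finite set of $\alpha$'s at once. It follows that $\hat o$ and $\iota$ do not depend on $\beta$, that $\hat o$ is a valuation, and that $\iota$ is multiplicative. It also follows that $\iota$ is linear and injective on each graded piece of $\hat o$.

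Thus $\iota$ identifies $\operatorname{gr}_{\hat o}A$ with a graded ring $R''$ of rational sections, with
\[
R'\subset R'',\qquad\dim R_k''=\dim A_k=\dim R_k.
\]

\begin{lem}\label{same}
$R''=R$.
\end{lem}

\begin{proof}
Suppose that $s\in R_j''$ has a pole along a prime divisor $Y$. For large $i$, put $k=2ij$, and consider $s^iR'_{ij}\subset R_k''$. If $s^is'$ is regular, then $s'$ vanishes to order at least $i$ along $Y$. The sections of $L^{ij}$ separate $(i-1)$-jets at a smooth point of $X$ lying on $Y$. So this vanishing imposes at least $C^{-1}k^n$ conditions on $R_{ij}$. By \eqref{bad},
\[
\dim R_k''\ge\dim R_k'+C^{-1}k^n-o(k^n)>\dim R_k,
\]
a contradiction. Since $X$ is normal, $R''\subset R$. The dimensions agree.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Both $X$ and $\cX_0$ are embedded by their degree one parts in the same projective space, with the same Hilbert polynomial. There is a one-parameter subgroup $\gamma$ of $\Gamma=\mathrm{GL}(R_1)$ which splits $\cF R_1$ and satisfies $[\cX_0]=\lim_{t\to0}\gamma(t)[X]$ in the Hilbert scheme.

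Choose a bihomogeneous basis $(\alpha_i)$ of $A_1$ adapted to $\hat o$. By Lemma \ref{same}, $(\iota(\alpha_i))$ is a basis of $R_1$. The initial ideal of $\cX_0$ for the weights $\hat o(\alpha_i)$ is contained in the ideal of $X$ in this basis. The two ideals have the same Hilbert function, so they are equal. A lexicographic initial ideal is an iterated limit under one-parameter subgroups. Hence $[X]\in\overline{\Gamma\cdot[\cX_0]}$. Each of the two orbits lies in the closure of the other, so they are one orbit $O$.

Let $O^+\subset O$ be the set of points which flow to the fixed point $[\cX_0]$ under $\gamma$. It is smooth, and its tangent space at $[\cX_0]$ is the positive weight part of the tangent space of $O$. The group
\[
\Gamma^+=\{g\in\Gamma:\lim_{t\to0}\gamma(t)g\gamma(t)^{-1}=1\}
\]
preserves $O^+$, and its Lie algebra maps onto this tangent space. So $\Gamma^+\cdot[\cX_0]$ is a $\gamma$-stable neighbourhood of $[\cX_0]$ in $O^+$. It is therefore all of $O^+$.

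Write $[X]=g[\cX_0]$ with $g\in\Gamma^+$. The subgroup $g\gamma g^{-1}$ preserves $X$, and it defines the same filtration of $R_1$ as $\gamma$. Since $\mathcal R$ is generated in degree one, $(\cX,\cH)$ is the product configuration of $g\gamma g^{-1}$. \qed

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
K-polystability trivially implies equivariant K-polystability.

Assume equivariant K-polystability, and let $u$ be rational, piecewise linear and convex. After multiplying by an integer, $u$ is a maximum of affine functions with integer coefficients. The filtration with the single jump $-ku(m/k)$ on $R_{k,m}$ defines an equivariant normal ample test configuration \cite{D02,Del,AJL}. Its central fibre is reduced, with one component for each domain of linearity of $u$. By \eqref{RR} and Lemma \ref{EM}, its invariant is $\cL(u)/V$. If $u$ is not affine, the central fibre is reducible, so the configuration is not a product. Hence \eqref{K} holds.

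Now assume \eqref{K}, and let $(\cX,\cH)$ be any normal ample test configuration. Proposition \ref{reduction} gives $\DF(\cX,\cH)\ge0$. If equality holds, then $(\cX,\cH)$ is a product by Proposition \ref{integral} and Theorem \ref{main3}. \qed

\begin{proof}[Proof of Corollary \ref{rank1}]
The equation $\cL(1)=0$ gives $\Theta'(a)=-\pi(a)$. Integration by parts then yields $\cL(u)=\int_0^a\Theta u''-u'(a)\Theta(a)$. So $\cL$ vanishes on affine functions exactly when $\Theta(a)=0$. In that case $\cL(\max(y-y_0,0))=\Theta(y_0)$. Every rational piecewise linear convex function is the sum of an affine function and a nonnegative combination of these, with $y_0$ rational.
\end{proof}

\section{Appendix}

A one-sided estimate of the following kind appears in \cite{Sz}. No Lipschitz bound on $f$ is assumed.

\begin{lem}\label{EM}
Let $f$ be a continuous concave function on the lattice polytope $P$, and let $p$ be a polynomial. Then
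\[
\sum_{m\in kP\cap\fM}(pf)(m/k)=k^r\int_Ppf\,dy+\frac{k^{r-1}}2\int_{\partial P}pf\,d\sigma+o(k^{r-1}).
\]
\end{lem}

\begin{proof}
Fix a basis $(e_i)$ of $\fM$. Call $y\in k^{-1}\fM$ \emph{deep} if $y\pm re_i/k\in P$ for all $i$. The cube $Q_y$ of side $1/k$ centred at a deep point lies in $P$. For $g\in C(P)$, write
\[
\sum_m g(m/k)-k^r\int_Pg\,dy=I_k(g)+B_k(g),\qquad I_k(g)=\sum_{y\text{ deep}}\Big(g(y)-k^r\int_{Q_y}g\Big).
\]
Then $|B_k(g)|\le Ck^{r-1}\sup|g|$. For a polynomial $g$ we have $I_k(g)=O(k^{r-2})$, and the Euler--Maclaurin formula gives $k^{1-r}B_k(g)\to\frac12\int_{\partial P}g\,d\sigma$. By density, this limit holds for all continuous $g$.

It remains to show that $I_k(pf)=o(k^{r-1})$. Let $\epsilon_k\to0$ be the modulus of continuity of $f$ at scale $r/k$. By the symmetry of the cube,
\[
\Big|(pf)(y)-k^r\int_{Q_y}pf\Big|\le C\Big(f(y)-k^r\int_{Q_y}f\Big)+\frac{C\epsilon_k}k+\frac C{k^2}.
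\]
A point $y+x\in Q_y$ is the average of the points $y+rx_ie_i$. So concavity gives
\[
0\le f(y)-k^r\int_{Q_y}f\le\frac1r\sum_i\Big(f(y)-\frac{f(y+re_i/k)+f(y-re_i/k)}2\Big).
\]
The deep points on a line parallel to $e_i$ are consecutive. Over them, the $i$-th term telescopes to $O(\epsilon_k)$. There are $O(k^{r-1})$ such lines, so $I_k(pf)=O(\epsilon_kk^{r-1}+k^{r-2})$.
\end{proof}

\end{document}
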